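\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Isometries, shifts and Parseval wavelets]{Isometries, shifts and
Parseval wavelets with an arbitrary expansive dilation}
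\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the inverse dilation, restricted to the space spanned by the
negative scales of a Parseval wavelet, is always a shift. The wavelet may
have any finite number $L$ of generators in $L^2(\R^d)$, the dilation may be
any real expansive matrix $A$, and no father function or regularity is
assumed. This extends the shift theorem and the Hardy-space model of
Bratteli and Jorgensen, and answers Baggett's intersection problem for all
expansive dilations. For integer $A$ we also show that the multiplicity
function has integral at most $L/(|\det A|-1)$, and for real $A$ we prove a
corresponding bound on spectra. The constant is optimal for every $A$ and $L$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Intr}

Bratteli and Jorgensen \cite{BJ97} studied multiresolution wavelets through
the Wold decomposition of an isometry defined by the dilation. We take up
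the same isometry for wavelets which are only assumed to generate a Parseval
frame. Our aim is to prove that its unitary part always vanishes. This is
done in Section~\ref{Wold} when the dilation matrix has integer entries, and
by a different method in Sections~\ref{Rel}--\ref{Real} in general.

Let $A$ be a real $d\times d$ matrix which is \emph{expansive}, i.e., all
its eigenvalues have modulus greater than $1$. Put $N=|\det A|$, and define
unitaries on $L^2(\R^d)$ by
\[
(Df)(x)=N^{1/2}f(Ax),\qquad (T_kf)(x)=f(x-k),\quad k\in\Z^d.
\]
A finite family $\Psi=\{\psi_1,\dots,\psi_L\}\subset L^2(\R^d)$ is a
\emph{Parseval wavelet} if
\begin{equation}\label{Pars}
\sum_{j\in\Z}\sum_{k\in\Z^d}\sum_{l=1}^L|\ip{D^jT_k\psi_l}{f}|^2=\|f\|^2
\end{equation}
for all $f\in L^2(\R^d)$. The spaces
\[
\V_n=\overline{\spn}\{D^jT_k\psi_l: j<n,\ k\in\Z^d,\ 1\le l\le L\}=D^n\V_0
\]
increase and have dense union. Thus $S=D^{-1}|_{\V_0}$ is an isometry of
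$\V_0$, and the unitary part of its Wold decomposition acts on
\[
\V_{-\infty}=\bigcap_{n\ge0}S^n\V_0=\bigcap_{n\in\Z}\V_n.
\]
As in \cite{BJ97}, $S$ is called a \emph{shift} if this space is zero. When
$A$ has integer entries, $\V_0$ is invariant under the $T_k$. We then write
$m:\T^d\to\{0,1,\dots,\infty\}$ for the multiplicity function of this
representation of $\Z^d$, where $\T^d=\R^d/\Z^d$.

Here is what is known about $S$. For an orthonormal wavelet of integer scale
$N$ on the line which has a father function, $S$ is equivalent to an
operator $\xi(z)\mapsto m_0(z)\xi(z^N)$ on $L^2(\T)$. By
\cite[Theorem~3.1]{BJ97} the unitary part of any such isometry has dimension
at most one. By \cite[Theorem~9.1 and Corollary~10.3]{BJ97} it vanishes for
these wavelets, and this gives a Hardy-space model of the multiresolution.

In 1999 Baggett asked whether $\V_{-\infty}=\{0\}$ for every dyadic Parseval
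wavelet; see \cite[Problem~2.5]{BR20}. This is the one axiom missing for
$(\V_n)$ to be a generalized multiresolution analysis in the sense of
\cite{BMM99}. Bownik and Rzeszotnik \cite{BR05} proved it under the
hypothesis that $m$ is finite on a set of positive measure. Under the same
hypothesis, Bownik \cite{Bow09} treated general dilates of spaces invariant
under integer translations, and Baggett, Furst, Merrill and Packer
\cite{BFMP09} extended \cite[Theorem~3.1]{BJ97} to matrix filters. An
affirmative answer in the original case $d=1$, $A=2$, $L=1$ is announced in
a preprint of Dai \cite{Dai22}. We have not verified that argument and do
not use it, and we claim no priority for the trivial intersection in that
case.

Our result has no hypothesis beyond \eqref{Pars}. Throughout the paper we put
\begin{equation}\label{beta}
\beta=\frac{L}{N-1}.
\end{equation}

\begin{theorem}\label{Main}
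Let $A$ be a real expansive $d\times d$ matrix, and let $\Psi$ be a Parseval
wavelet with $L$ generators.
\begin{enumerate}
\item[(a)] The isometry $S$ is a shift, i.e., $\V_{-\infty}=\{0\}$.
\item[(b)] If $\Omega\subset\R^d$ has Lebesgue measure $|\Omega|>\beta$,
there is a nonzero $f\perp\V_0$ whose Fourier transform vanishes outside
$\Omega$.
\item[(c)] If $A$ has integer entries, then $\int_{\T^d}m(z)\,dz\le\beta$.
\end{enumerate}
The constant $\beta$ in \textup{(b)} and \textup{(c)} is optimal for every
$A$ and $L$.
\end{theorem}

By (c), the finiteness hypothesis of \cite{BR05}, \cite{Bow09},
\cite{BFMP09} holds automatically for Parseval wavelets with integer
dilation. For real $A$ the space $\V_0$ need not be invariant under any
nonzero translation (Remark~\ref{Irr}), so there may be no multiplicity
function and no filter. Most of the paper is concerned with this situation.
Part (a) is false for frames whose bounds are merely close to $1$
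\cite{BR05}. It is also false for infinitely many generators, even if
$\sum_l\|\psi_l\|^2=1$ (Remark~\ref{Inf}).

\section{The kernel defined by the negative scales}\label{Kern}

We use the Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.
Let $M$ be the transpose of $A$, and put
\[
\Lambda_j=M^j\Z^d,\qquad C_j=M^j[0,1)^d,\qquad
\Lambda_+=\bigcup_{j\ge0}\Lambda_j .
\]
The cell $C_j$ has measure $N^j$, and its diameter tends to $0$ as
$j\to-\infty$. For each bounded set $B$ there is a constant $c_B$ such that
\begin{equation}\label{count}
\#\bigl(B\cap\Lambda_j\setminus\{0\}\bigr)\le c_BN^{-j},\qquad j\in\Z.
\end{equation}
For $j\le0$ this follows by comparing volumes, and for large $j$ the set is
empty. In particular $B\cap\Lambda_+$ is finite. Let $\Gamma$ be the
countable group generated by all the $\Lambda_j$. Define
\[
b_j(\xi,\eta)=
\begin{cases}
\sum_{l=1}^L\hat\psi_l(M^{-j}\xi)\overline{\hat\psi_l(M^{-j}\eta)}
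&\text{if }\xi-\eta\in\Lambda_j,\\
0&\text{otherwise.}
\end{cases}
\]
For a kernel $b$ and a countable set $X$, write $b[X]$ for the matrix
$(b(\xi,\eta))_{\xi,\eta\in X}$. Then $b_j[X]$ is positive semidefinite, and
its rank is at most $L$ times the number of cosets of $\Lambda_j$ which meet
$X$. As \eqref{Pars} implies $\|\psi_l\|\le1$, we have
\begin{equation}\label{trace}
\int_{\R^d}b_j(\xi,\xi)\,d\xi\le LN^j.
\end{equation}

We use the following theorem of Chui, Czaja, Maggioni and Weiss
\cite{CCMW02} (see also \cite{HLW02}): if $A$ is real and expansive and
\eqref{Pars} holds, then for each $\alpha\in\Gamma$,
\begin{equation}\label{char}
\sum_{j\in\Z}b_j(\xi,\xi+\alpha)=\delta_{\alpha,0}
\quad\text{for almost all }\xi.
\end{equation}
We discard, once and for all, a null set invariant under $\Gamma$ and
$M^{\pm1}$ off which all these equations hold. By Cauchy--Schwarz,
$\sum_j|b_j|\le1$. Put
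\[
q(\xi,\eta)=\sum_{j<0}b_j(\xi,\eta)
=\delta_{\xi,\eta}-\sum_{j\ge0}b_j(\xi,\eta).
\]
The two expressions give, respectively,
\begin{gather}
q(\xi,\eta)-q(M\xi,M\eta)=b_{-1}(\xi,\eta),\label{scal}\\
q(\xi,\eta)=0\quad\text{unless }\xi-\eta\in\Lambda_+.\label{supp}
\end{gather}

Let $Q$ be the operator whose quadratic form is the part of the sum
\eqref{Pars} with $j<0$. Then $0\le Q\le1$ and $\ker Q=\V_0^\perp$. If
$\hat f$ is bounded with bounded support, periodization shows that scale $j$
contributes
$\sum_{\alpha\in\Lambda_j}\int\overline{\hat f(\xi)}\,b_j(\xi,\xi+\alpha)
\hat f(\xi+\alpha)\,d\xi$ to \eqref{Pars}. Subtracting the contributions
with $j\ge0$ from $\|f\|^2$, we get
\begin{equation}\label{form}
\ip{f}{Qf}=\sum_{\alpha\in\Lambda_+}\int_{\R^d}\overline{\hat f(\xi)}\,
q(\xi,\xi+\alpha)\hat f(\xi+\alpha)\,d\xi.
\end{equation}
Only finitely many $\alpha$ contribute, so by continuity \eqref{form} holds
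whenever $\hat f\in L^2(\R^d)$ has bounded support.

\section{The Wold decomposition of isometries $S_C$ with fibres of
unrestricted dimension}\label{Wold}

In this section $A$ has integer entries, so $\sigma(z)=Mz$ is an $N$-to-$1$
map of $\T^d$. Let $\mathcal H=\int^\oplus_{\T^d}\K(z)\,dz$ be a direct
integral of separable Hilbert spaces of dimension $m(z)\le\infty$. Let
$C(z):\K(\sigma z)\to\K(z)$ be a measurable field of operators such that
\[
J(z):\K(z)\to\bigoplus_{\sigma w=z}\K(w),\qquad
J(z)v=\bigl(N^{-1/2}C(w)v\bigr)_{\sigma w=z},
\]
is isometric for almost all $z$. Then $(S_Cf)(z)=C(z)f(\sigma z)$ is an
isometry of $\mathcal H$. Put $\mathcal H_U=\bigcap_kS_C^k\mathcal H$.

\begin{theorem}\label{ThmW}
Assume that there is a measurable field of positive injective operators
$Q(z)$ on $\K(z)$ such that
\begin{gather}
\int_{\T^d}\tr Q(z)\,dz<\infty,\label{W1}\\
\rank\Bigl(\bigoplus_{\sigma w=z}Q(w)-J(z)Q(z)J(z)^*\Bigr)\le L
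\quad\text{for almost all }z.\label{W2}
\end{gather}
Then $\nu=\dim\mathcal H_U$ satisfies
\[
\nu\le\essinf m\le\int_{\T^d}m(z)\,dz\le\beta.
\]
Moreover, there are a measurable field of isometries
$\Delta(z):\C^\nu\to\K(z)$ and a unitary matrix $U_0$ such that
$\mathcal H_U=\{\Delta(\cdot)v:v\in\C^\nu\}$ and
$C(z)\Delta(\sigma z)=\Delta(z)U_0$ almost everywhere.
\end{theorem}

If $\K(z)=\C^n$, the hypotheses hold with $Q(z)=1$ and $L=n(N-1)$. This
gives the descriptions of the unitary part in
\cite[Theorems~3.1 and~4.1]{BJ97}. The new point is the bound on $\int m$.
Once $m$ is known to be finite, the argument is essentially that of
\cite{BFMP09}.

\begin{proof}
For $t>0$ let $n_t(z)$ be the number of eigenvalues of $Q(z)$ greater than
$t$, counted with multiplicity. It is integrable by \eqref{W1}. Conjugation
by an isometry preserves nonzero eigenvalues, so \eqref{W2} and the min-max
principle give
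\[
\sum_{\sigma w=z}n_t(w)\le n_t(z)+L.
\]
Integrating, we get $N\int n_t\le\int n_t+L$, so $\int n_t\le\beta$. As
$Q(z)$ is injective, $n_t\uparrow m$ when $t\downarrow0$. Hence
$\int m\le\beta$.

Put $[f,g](z)=\ip{f(z)}{g(z)}$ and $(Ru)(z)=N^{-1}\sum_{\sigma w=z}u(w)$.
Then $R[S_Cf,S_Cg]=[f,g]$. The operator $R$ is a contraction of $L^1(\T^d)$,
and $R^ku\to\int u$ in $L^1$: this holds for characters because
$\bigcap_kA^k\Z^d=\{0\}$. Thus, for $f,g\in\mathcal H_U$,
\begin{equation}\label{brack}
[S_C^{*k}f,S_C^{*k}g]=R^k[f,g]\longrightarrow\ip{f}{g}
\quad\text{in }L^1(\T^d).
\end{equation}
If $f_1,\dots,f_r\in\mathcal H_U$ are orthonormal, the Gram matrix of the
vectors $(S_C^{*k}f_i)(z)$ therefore tends to the identity in measure, and
so $m\ge r$ almost everywhere. Hence $\nu\le\essinf m$.

Now $S_C^*$ is unitary on the finite-dimensional space $\mathcal H_U$, so a
subsequence of its powers tends to $1$ there. By \eqref{brack}, $[f,g]$ is
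the constant $\ip fg$. Take an orthonormal basis $f_1,\dots,f_\nu$ of
$\mathcal H_U$, put $\Delta(z)v=\sum_iv_if_i(z)$, and let $U_0$ be the
matrix of $S_C$ in this basis.
\end{proof}

\begin{corollary}\label{Int}
Parts \textup{(a)} and \textup{(c)} of Theorem~\textup{\ref{Main}} hold when
$A$ has integer entries.
\end{corollary}

\begin{proof}
Regard $z\in\T^d$ as a coset of $\Z^d$ in $\R^d$. The Fourier transform
identifies $L^2(\R^d)$ with $\int^\oplus\ell^2(z)\,dz$. Here
$\Lambda_+=\Z^d$, so \eqref{form} shows that $Q$ commutes with the $T_k$ and
has fibres $q[z]$. Thus $\V_0=\int^\oplus\K(z)\,dz$, where $\K(z)$ is the
closure of the range of $q[z]$. The restriction $Q(z)$ of $q[z]$ to $\K(z)$
is injective, and \eqref{trace} gives \eqref{W1}.

The cosets $w$ with $\sigma w=z$ partition the single $\Lambda_{-1}$-coset
$M^{-1}z$. The map $J(z)v=v\circ M$ is unitary from $\ell^2(z)$ onto
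$\bigoplus_w\ell^2(w)$, and by \eqref{scal} and \eqref{supp},
\[
\bigoplus_{\sigma w=z}q[w]-J(z)q[z]J(z)^*=b_{-1}[M^{-1}z].
\]
The right side is positive, so $J(z)$ maps $\K(z)$ into $\bigoplus_w\K(w)$.
It has rank at most $L$, so \eqref{W2} holds. Since
$\widehat{Sf}=N^{1/2}\hat f\circ M$, the corresponding isometry $S_C$ is
$S$. Theorem~\ref{ThmW} gives (c), and shows that $\V_{-\infty}$ is
finite-dimensional. But $D^j\to0$ weakly, so $D$ has no eigenvectors. Hence
$\V_{-\infty}=\{0\}$.
\end{proof}

\section{Linear relations among the values of $\hat f$ for
$f\in\V_0$}\label{Rel}

From now on $A$ is any real expansive matrix. The next proposition takes the
place of the bound on $m$.

\begin{proposition}\label{Sparse}
Let $\Omega\subset\R^d$ be bounded and measurable, and let $\varepsilon>0$.
There are measurable sets $Y\subset\Omega'\subset\Omega$ with
$|\Omega\setminus\Omega'|<\varepsilon$ and $|Y|\le\beta$ which have the
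following property. For each $f\in\V_0$ there is a measurable $g:Y\to\C$
such that
\begin{equation}\label{rep}
\hat f(\xi)=\sum_{\eta\in Y\cap(\xi+\Lambda_+)}q(\xi,\eta)g(\eta)
\quad\text{for almost all }\xi\in\Omega'.
\end{equation}
If $|\Omega'|>\beta$, there is a nonzero $u\perp\V_0$ such that $\hat u$
vanishes outside $\Omega'$.
\end{proposition}

The last statement implies Theorem~\ref{Main}(b). We first prove a density
estimate of Landau's type \cite{Lan67}.

\begin{lemma}\label{Dens}
Let $Y$ be bounded and measurable, and let $t>0$. If $q[X]\ge t\cdot1$ for
every finite $X\subset Y$, then $|Y|\le\beta$.
\end{lemma}

\begin{proof}
Fix $J\ge1$, and let $X\subset Y$ be finite. On the kernel of
$\sum_{j=-J}^{-1}b_j[X]$, the quadratic form of the positive matrix
$\sum_{j<-J}b_j[X]$ is at least $t\|\cdot\|^2$. Hence
\begin{equation}\label{dim}
\#X\le\sum_{j=-J}^{-1}\rank b_j[X]
+\frac1t\sum_{j<-J}\sum_{\eta\in X}b_j(\eta,\eta).
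\end{equation}
The set $E=\bigcup_{j=-J}^{-1}\Lambda_j\cap(C_j-Y)$ is finite. Let
$\Phi\subset\Gamma$ be finite and nonempty, and take $X=Y\cap(\xi+\Phi)$.
For $-J\le j<0$, every coset of $\Lambda_j$ which meets $X$ has a
representative in $C_j\cap(\xi+\Phi+E)$. Thus
\[
\rank b_j[X]\le L\,\#\bigl(C_j\cap(\xi+\Phi+E)\bigr).
\]
Integrate \eqref{dim} over $\xi\in\R^d$, use \eqref{trace}, and divide by
$\#\Phi$:
\[
|Y|\le\frac{\#(\Phi+E)}{\#\Phi}\,L\sum_{j=-J}^{-1}N^j
+\frac Lt\sum_{j<-J}N^j.
\]
The group generated by $E$ is free abelian of finite rank. If $\Phi$ runs
through large cubes in this group, the quotient tends to $1$. Finally let
$J\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{Sparse}}]
Join two points of $\Omega$ if their difference is in $\Lambda_+$. We first
remove a small set so that the components of this graph have bounded size.

The finite set $E=\Lambda_+\cap(\Omega-\Omega)$ generates a group
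$G\cong\Z^s$. If $s=0$, take $\Omega'=\Omega$. Otherwise choose $a>0$ with
$\Omega\subset(-a/2,a/2)^d$ and $G\cap a\Z^d=\{0\}$. Then $G$ acts freely on
$\R^d/a\Z^d$, preserving measure. By Rokhlin's lemma for free
$\Z^s$-actions \cite{KW72}, for each $r$ there is a measurable set $B$ whose
translates $B+\gamma$, $\gamma\in\Phi=\{1,\dots,r\}^s$, are disjoint and
cover this torus up to measure $\varepsilon/2$. Let $\Omega'$ be the part of
$\Omega$ lying in the translates with $\gamma+E\subset\Phi$. For large $r$
we have $|\Omega\setminus\Omega'|<\varepsilon$. Two joined points of
$\Omega'$ lie over the same point of $B$, so each component of $\Omega'$ has
at most $r^s$ points.

Up to translation there are only finitely many components. Sort them by
shape, and parametrize those of each shape by their lexicographically first
point. By \eqref{supp} and \eqref{form}, the compression of $Q$ to
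$\{f:\hat f\in L^2(\Omega')\}$ is then the direct integral of the finite
matrices $q[X]$ over the components $X$.

In each $X$ choose the lexicographically first subset $X_0$ for which the
corresponding columns form a basis of the range of $q[X]$. Then $q[X_0]$ is
a Gram matrix of independent vectors, so it is positive definite. Let $Y$ be
the union of the sets $X_0$, and let $Y_t$ be the union of those with
$q[X_0]\ge t\cdot1$. These sets are measurable. Since $q$ vanishes between
different components, Lemma~\ref{Dens} gives $|Y_t|\le\beta$. Letting
$t\downarrow0$, we get $|Y|\le\beta$.

If $\hat u\in L^2(\Omega')$ and $\hat u|_X\in\ker q[X]$ for almost all $X$,
then $\ip{u}{Qu}=0$, and so $u\perp\V_0$. Given $f\in\V_0$, let $\hat u|_X$
be the orthogonal projection of $\hat f|_X$ onto $\ker q[X]$. Then
$\|u\|^2=\ip uf=0$. Thus $\hat f|_X$ lies in the range of $q[X]$, and
\eqref{rep} holds with $g|_{X_0}=q[X_0]^{-1}\hat f|_{X_0}$.

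Finally, if $|\Omega'|>\beta$, then $X_0\ne X$ for a set of components of
positive measure. For these $\ker q[X]\ne\{0\}$, and a measurable choice of
unit vectors in the kernels gives $u$.
\end{proof}

\section{Fields of subspaces which omit one variable}\label{Field}

Call a map $\ff:\R^d\to\C^K$ \emph{admissible} if its coordinates are
Fourier transforms of elements of $\V_{-\infty}$. Since
$D\V_{-\infty}=\V_{-\infty}$, Proposition~\ref{Sparse} applies to such a map
at arbitrarily fine scales. We now put this in a form in which the lattices
no longer appear. Fix $n\ge1$ such that
\begin{equation}\label{nfix}
\beta\sum_{j\ge n}N^{-j}<\tfrac14,
\end{equation}
and put
\[
I=\{0,\dots,n\},\qquad\X=(\R^d)^I,\qquad\Sigma x=x_0+\dots+x_n
\quad(x\in\X).
\]
A \emph{field} will mean a measurable map into the set of linear subspaces
of some $\C^K$. Probability and expectation are denoted by $\Pb$ and $\Ex$.

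\begin{proposition}\label{Omit}
Let $\ff:\R^d\to\C^K$ be admissible, and let $\X_0\subset\X$ be compact. For
$p=1,2,\dots$ there are measurable maps $z_p:\X\to\R^d$ and fields
$U_i^p(x)\subset\C^K$, $i\in I$, on $\X$, such that $U_i^p(x)$ does not
depend on $x_i$, and such that every random point $x\in\X_0$ with absolutely
continuous law satisfies
\begin{gather}
h(z_p(x))\to h(\Sigma x)\text{ in probability, for each measurable }
h:\R^d\to\C,\label{O1}\\
\limsup_{p\to\infty}\Ex\dim U_i^p(x)\le\beta,\qquad i\in I,\label{O2}\\
\limsup_{p\to\infty}\Pb\Bigl\{\ff(z_p(x))\notin\sum_{i\in I}U_i^p(x)\Bigr\}
\le\tfrac14.\label{O3}
\end{gather}
\end{proposition}

It will be essential that $n$ and these bounds do not depend on $K$.

\begin{proof}
For $\xi\in\R^d$ let $[\xi]_j$ be the point of $\Lambda_j$ with
$\xi-[\xi]_j\in C_j$. Put
\[
z_p(x)=x_n+\sum_{i<n}[x_i]_{i-p}.
\]
Then $z_p(x)-\Sigma x$ tends to $0$ uniformly and does not depend on $x_n$.
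Apply continuity of translation, in measure and in $L^1$, in the variable
$x_n$, and then Fubini's theorem. This gives \eqref{O1}, and shows that the
law of $z_p(x)$ converges in total variation to the law $\rho(\xi)\,d\xi$ of
$\Sigma x$.

Choose a ball $\Omega$ containing all the sets $z_p(\X_0)$. Let
$\ff=(\hat f_1,\dots,\hat f_K)$. Apply Proposition~\ref{Sparse}, with
$\varepsilon=1$, to $M^p\Omega$ and the functions $D^pf_k\in\V_0$, and
rescale by $M^{-p}$. We obtain a set $Y_p\subset\Omega$ with
$|Y_p|\le\beta N^{-p}$ and a measurable map $g_p:Y_p\to\C^K$ such that the
fields
\[
W_j^p(\xi)=\spn\{g_p(\eta):\eta\in Y_p\cap(\xi+\Lambda_{j-p})\},\qquad j\ge0,
\]
satisfy
\begin{equation}\label{Wsum}
\ff(\xi)\in\sum_{j\ge0}W_j^p(\xi)
\end{equation}
for all $\xi\in\Omega$ outside a set of measure at most $N^{-p}$. The field
$W_j^p$ is $\Lambda_{j-p}$-periodic. Hence $U_i^p(x)=W_i^p(z_p(x))$, $i<n$,
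does not depend on $x_i$. Put $U_n^p=\{0\}$.

The function $\dim W_j^p$ is bounded by $K$, and its mean over a cell is at
most $|Y_p|N^{p-j}\le\beta N^{-j}$. For fixed $j$ the diameters of the cells
tend to $0$ as $p\to\infty$. Approximating $\rho$ in $L^1$ by continuous
densities of compact support, we conclude that
\begin{equation}\label{mean}
\limsup_{p\to\infty}\Ex\dim W_j^p(z_p(x))\le\beta N^{-j}.
\end{equation}
This proves \eqref{O2}.

Let $J>n$. By \eqref{count}, the set of $\xi\in\Omega$ such that
$W_j^p(\xi)\neq\{0\}$ for some $j\ge J$ has measure at most
\[
|Y_p|\Bigl(1+c_{\Omega-\Omega}\sum_{j\ge J}N^{p-j}\Bigr)
\le\beta N^{-p}+\beta c_{\Omega-\Omega}\sum_{j\ge J}N^{-j}.
\]
So the probability that $z_p(x)$ is in this set tends to $0$ when first
$p\to\infty$ and then $J\to\infty$. By \eqref{mean} and \eqref{nfix}, the
probability that $W_j^p(z_p(x))\ne\{0\}$ for some $n\le j<J$ has upper limit
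less than $\frac14$. Together with \eqref{Wsum}, this proves \eqref{O3}.
\end{proof}

\section{Two lemmas on linear independence}\label{Lem}

The lemmas of this section do not involve wavelets. The first will be
applied to maps whose values avoid every finite-dimensional subspace. Its
proof uses Forster's normalization \cite{For02}, for which we include the
argument.

\begin{lemma}\label{Diff}
Let $\FF:\R^d\to\ell^2(\Z)$ be measurable, and assume that
$\{\xi:0\ne\FF(\xi)\in\mathcal E\}$ is a null set for every
finite-dimensional subspace $\mathcal E$. Let $\xi_1,\dots,\xi_r$ be random
points such that each pair $(\xi_a,\xi_b)$, $a\ne b$, has an absolutely
continuous law on $\R^{2d}$. Then, almost surely, the nonzero vectors among
$\FF(\xi_1),\dots,\FF(\xi_r)$ are linearly independent.
\end{lemma}

\begin{proof}
We may assume that $G=\{\FF\ne0\}$ has positive measure. Let $\rho$ be a
probability measure on $G$ equivalent to Lebesgue measure, and let $K\ge2$.
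By hypothesis, the values of $\FF$ at $\rho^K$-almost every $K$-tuple are
independent. Consider the random operator $\ell^2(\Z)\to\C^K$ with entries
$2^{-|k|}\gamma_{sk}$, where the $\gamma_{sk}$ are independent standard
complex Gaussians. It almost surely maps any given independent $K$-tuple to
a basis. By Fubini's theorem there is a bounded
$\Theta:\ell^2(\Z)\to\C^K$ such that $\Theta\FF\ne0$ almost everywhere on
$G$, and such that the law $\pi$ of $\Theta\FF/\|\Theta\FF\|$ under $\rho$
vanishes on every hyperplane.

By compactness there is $c\in(0,1)$ with $\pi\{u:|\ip vu|\le c\}\le1/(2K)$
for all unit vectors $v$. Let $Z\in SL_K(\C)$, and let $v$ be a unit vector
with $\|Zv\|=\|Z\|$. For unit vectors $u$ we have both
$\|Zu\|\ge\|Z\|\,|\ip vu|$ and $\|Zu\|\ge\|Z\|^{1-K}$. Hence
\[
\int\log\|Zu\|\,d\pi(u)\ge\log c+\tfrac12\log\|Z\|.
\]
The left side therefore attains its minimum at some $Z$. Put
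$u_K=Z\Theta\FF/\|Z\Theta\FF\|$ on $G$, and $u_K=0$ off $G$. Differentiating
along $e^{tH}Z$ gives $\int\ip{u_K}{Hu_K}\,d\rho=0$ for every self-adjoint
$H$ of trace zero. Thus $\int u_Ku_K^*\,d\rho=K^{-1}\cdot1$, and
\[
\iint|\ip{u_K(\xi)}{u_K(\eta)}|^2\,d\rho(\xi)\,d\rho(\eta)=\frac1K.
\]
By absolute continuity, $\ip{u_K(\xi_a)}{u_K(\xi_b)}\to0$ in probability as
$K\to\infty$, for $a\ne b$. A family of at most $r$ unit vectors whose
mutual inner products have modulus less than $1/r$ is independent. The
$u_K(\xi_a)$ are multiples of the images of the $\FF(\xi_a)$ under one
linear map, so the conclusion follows on letting $K\to\infty$.
\end{proof}

The second lemma concerns maps which take independent directions on a
sequence of widely separated scales. Let $\iota_i:\R^d\to\X$ be the
inclusion of the $i$th coordinate, and let $e_1,\dots,e_K$ be the standard
basis of $\C^K$. Two random vectors are \emph{$\varepsilon$-close} if their
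laws differ by at most $\varepsilon$ on each Borel set.

\begin{lemma}\label{Desc}
For each $r>0$ there are $K\in\mathbb N$ and $\varepsilon>0$, depending only
on $n$ and $r$, with the following property. Let $w_1,\dots,w_K\in\X$ and
$h_1,\dots,h_K\in\R^d$ be independent bounded random vectors, and put
$v_k=w_k+\iota_0h_k$. Assume that
\begin{equation}\label{D1}
w_k+\iota_ih_k+u\ \text{ is $\varepsilon$-close to }\ v_k
\end{equation}
for all $k\ge2$, $i\in I$, and $u\in\X$ with $|u|\le\sup|v_{k-1}|$. Then
there are no fields $U_i(x)\subset\C^K$, $i\in I$, with $U_i(x)$ not
depending on $x_i$, which satisfy both
\begin{gather}
\Ex\dim U_i(v_K)\le r,\qquad i\in I,\label{D2}\\
\Pb\Bigl\{e_k\in\sum_{i\in I}U_i(w_K+\dots+w_{k+1}+v_k)\Bigr\}\ge\tfrac13,
\qquad1\le k\le K.\label{D3}
\end{gather}
\end{lemma}

\begin{proof}
Put $c=2^{-n-1}/3$ and $\varepsilon=2^{-n-2}K^{-2}$. We choose $K$ at the
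end. Suppose that the fields exist. We shall eliminate $e_K,e_{K-1},\dots$
in turn. Each step lowers the mean dimension of one field, at the expense of
fields which depend on fewer variables.

Order the proper subsets of $I$ linearly, so that $P'<P$ implies
$\#P'\le\#P$. For $x\in\X$, let $x_P$ be $x$ with the coordinates outside
$P$ replaced by $0$. A \emph{system of level $k$} is a family of fields
$U_P(x)\subset\C^k$, $P\subsetneq I$, where $U_P$ depends only on $x_P$ and
on the parameters $(w_j,h_j)_{j>k}$, such that
\begin{equation}\label{D4}
\Pb\Bigl\{e_l\in\sum_PU_P(w_k+\dots+w_{l+1}+v_l)\Bigr\}\ge\tfrac13,
\qquad1\le l\le k.
\end{equation}
Its \emph{weights} are
\[
t_s=\sum_{\#P=s}\Ex\dim U_P(v_k),\qquad0\le s\le n.
\]
Taking $U_{I\setminus\{i\}}=U_i$, and all other fields zero, gives a system
of level $K$ with $\sum_st_s\le(n+1)r$.

\emph{The construction of the next system.} Let a system of level $k\ge2$ be
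given. By \eqref{D4} with $l=k$, there is a fixed $P$ such that the event
\begin{equation}\label{D5}
e_k\in\sum_{P'\le P}U_{P'}(y),\qquad e_k\notin\sum_{P'<P}U_{P'}(y)
\end{equation}
has probability at least $c$ when $y=v_k$. Fix $i\notin P$, let
$\pi:\C^k\to\C^{k-1}$ delete the last coordinate, and put
\[
y(x)=w_k+\iota_ih_k+x_P,\qquad R(x)=\sum_{P'<P}U_{P'}(y(x)).
\]
Then $U_P(y(x))=U_P(w_k+x)$. For $P'<P$, the field $U_{P'}(y(x))$ depends on
$x$ only through $x_{P'\cap P}$, and $P'\cap P$ is a proper subset of $P$.
Define
\begin{align*}
U'_P(x)&=\pi U_P(w_k+x)\ominus\bigl(\pi U_P(w_k+x)\cap\pi R(x)\bigr),\\
U'_O(x)&=\pi U_O(w_k+x)+\sum_{P'<P,\ P'\cap P=O}\pi U_{P'}(y(x)),
\qquad O\ne P.
\end{align*}
These fields depend only on the permitted variables, and
\[
\sum_OU'_O(x)\supset\pi\sum_OU_O(w_k+x).
\]
So they form a system of level $k-1$.

\emph{The new weights.} Suppose that \eqref{D5} holds at $y=y(x)$. Then
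$e_k=u+u'$ with $0\ne u\in U_P(y(x))$ and $u'\in R(x)$, so
$\pi u\in\pi R(x)$. The natural surjection of $U_P(y(x))$ onto $U'_P(x)$
annihilates $u$, and hence
\begin{equation}\label{D6}
\dim U'_P(x)\le\dim U_P(y(x))-1.
\end{equation}
Without the term $-1$, this inequality always holds.

Now take $x=v_{k-1}$. By \eqref{D1}, $y(x)$ is $\varepsilon$-close to $v_k$,
and both are independent of the parameters $(w_j,h_j)_{j>k}$. Thus
\eqref{D6} holds with probability at least $c-\varepsilon$, and for every $O$,
\[
\Ex\dim U_O(y(x))\le\Ex\dim U_O(v_k)+K\varepsilon.
\]
The same bound holds for $\Ex\dim U_O(w_k+x)$, because
$U_O(w_k+x)=U_O(w_k+\iota_{i'}h_k+x)$ for any $i'\notin O$. All these errors
add up to at most $2^{n+2}K\varepsilon=1/K$. With $s=\#P$, the new weights
therefore satisfy
\begin{equation}\label{D7}
t'_s\le t_s-c+\frac1K,\qquad t'_a\le t_a+\frac1K\quad(a>s),\qquad
\sum_at'_a\le2\sum_at_a+1.
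\end{equation}

\emph{Termination.} To a system of level $k$ attach the vector
$(\ell_n,\dots,\ell_0)$ of nonnegative integers
$\ell_a=\lfloor(t_a+k/K)/c\rfloor$. By \eqref{D7} it strictly decreases in
the lexicographic order at each step. After $j$ steps its entries are at
most $2^j((n+1)r+1)/c$. The finite strictly decreasing sequences which obey
these bounds form a finitely branching tree, depending only on $n$ and $r$.
It has no infinite branch, since the lexicographic order is a well-order. By
K\"onig's lemma the lengths of these sequences are bounded. Choose $K$
larger than this bound. The systems of levels $K,\dots,1$ give such a
sequence of length $K$, a contradiction.
\end{proof}

\section{The Wold decomposition of $S$ for a real expansive
dilation}\label{Real}

\begin{proof}[Proof of Theorem \textup{\ref{Main}(a)}]
Suppose that $0\ne f\in\V_{-\infty}$, and put
\[
\FF(\xi)=\bigl(N^{k/2}\hat f(M^k\xi)\bigr)_{k\in\Z}.
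\]
The $k$th coordinate is the Fourier transform of $D^{-k}f\in\V_{-\infty}$.
If $B\subset\R^d\setminus\{0\}$ is compact, the sets $M^kB$ have bounded
overlap, so $\int_B\|\FF\|^2=\sum_k\int_{M^kB}|\hat f|^2<\infty$. Thus
$\FF(\xi)\in\ell^2(\Z)$ almost everywhere. With the two-sided shift
$(\tau u)_k=u_{k+1}$ we have
\begin{equation}\label{cov}
\FF(M^s\xi)=N^{-s/2}\tau^s\FF(\xi).
\end{equation}
We distinguish two cases.

\smallskip
\emph{Case} 1: \emph{$\FF$ satisfies the hypothesis of
Lemma~\textup{\ref{Diff}}.} Let $\xi_0$ be a density point of
$\{\FF\ne0\}$, and let $\lambda$ be the uniform law on the ball $B_\delta$
of radius $\delta$ about $\xi_0/(n+1)$. If $x\in\X$ has law $\lambda^{n+1}$,
then $|\Sigma x-\xi_0|\le(n+1)\delta$, and $\Sigma x$ has density at most
$1/|B_\delta|$. So we can fix $\delta$ such that
$\Pb\{\FF(\Sigma x)\ne0\}>\frac34$.

Take an integer $r>2(n+1)\beta$ and independent points $x_{i,a}$, $i\in I$,
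$1\le a\le r$, with law $\lambda$. For $\mathbf a\in\{1,\dots,r\}^I$ put
$x^{\mathbf a}=(x_{i,a_i})_{i\in I}$. If $\mathbf a\ne\mathbf b$, say
$a_i\ne b_i$, then $(\Sigma x^{\mathbf a},\Sigma x^{\mathbf b})$ has an
absolutely continuous law, as one sees by conditioning on all variables
except $x_{i,a_i}$ and $x_{i,b_i}$. By Lemma~\ref{Diff}, the span of the
vectors $\FF(\Sigma x^{\mathbf a})$ has mean dimension greater than
$\frac34r^{n+1}$. By monotone convergence the same is true for some map
$\ff$ consisting of finitely many coordinates of $\FF$.

This $\ff$ is admissible. Apply Proposition~\ref{Omit}, with $\X_0$ the
support of $\lambda^{n+1}$, and put
\[
d_p=\Ex\dim\spn\{\ff(z_p(x^{\mathbf a})):\mathbf a\in\{1,\dots,r\}^I\}.
\]
Rank is lower semicontinuous, so \eqref{O1} and Fatou's lemma give
$\liminf_pd_p\ge\frac34r^{n+1}$. On the other hand $U_i^p(x^{\mathbf a})$
does not depend on $a_i$, so for each $i$ only $r^n$ such spaces occur. By
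\eqref{O2} and \eqref{O3},
\[
\limsup_{p\to\infty}d_p\le(n+1)\beta r^n+\tfrac14r^{n+1}<\tfrac34r^{n+1},
\]
a contradiction.

\smallskip
\emph{Case} 2: \emph{there is a finite-dimensional subspace $\mathcal E$
such that $0\ne\FF(\xi)\in\mathcal E$ on a set of positive measure.} Then
there is a linear functional $\phi$ on $\mathcal E$ for which
\[
G=\{\xi:\FF(\xi)\in\mathcal E,\ \phi(\FF(\xi))\ne0\}
\]
has positive measure. Choose a ball $B$ with $|G\cap B|\ge\frac34|B|$. Let
$K$ and $\varepsilon$ be given by Lemma~\ref{Desc} for $r=\beta+1$.

We choose integers $s_k$ and independent random vectors $h_k,w_k$
successively for $k=1,\dots,K$, and put $v_k=w_k+\iota_0h_k$, $v_0=0$. Below,
$u$ ranges over the ball $|u|\le\sup|v_{k-1}|$ of $\X$. Let $h_k$ be uniform
on $M^{s_k}B$, where $s_k$ is so large that
\[
\tau^{s_k}\mathcal E\cap\sum_{l<k}\tau^{s_l}\mathcal E=\{0\}
\]
and $h_k+\Sigma u$ is $\varepsilon/2$-close to $h_k$ for all $u$. This is
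possible because $\tau^s\to0$ weakly and $M^{-s}\to0$ as $s\to\infty$. The
vectors
\[
\zeta(h,i,u)=\iota_ih-\iota_0h+u-\iota_0\Sigma u,\qquad h\in M^{s_k}B,\ i\in I,
\]
form a bounded subset of $\ker\Sigma$. Let $w_k$ be uniform on a ball of
$\ker\Sigma$ so large that $w_k+\zeta$ is $\varepsilon/2$-close to $w_k$ for
each of them. Since
\[
w_k+\iota_ih_k+u=w_k+\zeta(h_k,i,u)+\iota_0(h_k+\Sigma u),
\]
conditioning on $h_k$ shows that \eqref{D1} holds.

The sum of the spaces $\tau^{s_k}\mathcal E$ is direct and
finite-dimensional, so finitely many coordinates separate its points. Hence
there is a linear map $\Theta:\ell^2(\Z)\to\C^K$, depending on finitely many
coordinates, such that $\Theta\tau^{s_k}v=\phi(v)e_k$ for $v\in\mathcal E$.
The map $\ff=\Theta\FF$ is admissible. By \eqref{cov}, $\ff(\xi)$ is a
nonzero multiple of $e_k$ for $\xi\in M^{s_k}G$.

The points $x^{(k)}=w_K+\dots+w_{k+1}+v_k$ have absolutely continuous laws,
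all supported in one compact set $\X_0$, and $\Sigma x^{(k)}=h_k$. Apply
Proposition~\ref{Omit} to $\ff$ and $\X_0$. By \eqref{O1} for the indicator
function of $M^{s_k}G$,
\[
\lim_{p\to\infty}\Pb\{z_p(x^{(k)})\in M^{s_k}G\}
=\frac{|G\cap B|}{|B|}\ge\tfrac34 .
\]
With \eqref{O3}, this gives
$\liminf_p\Pb\{e_k\in\sum_iU_i^p(x^{(k)})\}\ge\frac12$ for each $k$. So for
large $p$ the fields $U_i^p$ satisfy \eqref{D3}, and by \eqref{O2} they
satisfy \eqref{D2}. This contradicts Lemma~\ref{Desc}.
\end{proof}

\section{The Hardy-space realization, and examples}\label{Hardy}

The Hardy-space model of \cite{BJ97} for the dilation is now available for
every Parseval wavelet. Put $\mathcal W=\V_1\ominus\V_0$, and let
$H^2_+(\mathcal W)\subset L^2(\T;\mathcal W)$ consist of the series
$\sum_{j\ge1}z^jf_j$, where $z$ is the variable on the unit circle.

\begin{corollary}
Under the assumptions of Theorem~\textup{\ref{Main}}, the map
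\[
\sum_{j\in\Z}z^jf_j\longmapsto\sum_{j\in\Z}D^{-j}f_j
\]
is a unitary from $L^2(\T;\mathcal W)$ onto $L^2(\R^d)$. It carries
$H^2_+(\mathcal W)$ onto $\V_0$, and multiplication by $z$ into $D^{-1}$. If
$A$ has integer entries, the same spaces $\V_n$ also arise from a Parseval
wavelet with at most $L$ generators whose different scales are orthogonal.
\end{corollary}

\begin{proof}
The $\V_n$ have dense union and trivial intersection, so
$L^2(\R^d)=\bigoplus_jD^j\mathcal W$ and $\V_0=\bigoplus_{j<0}D^j\mathcal W$.
This gives the first two statements. For integer $A$, the space $\mathcal W$
is spanned by the integer translates of the projections of
$\psi_1,\dots,\psi_L$ onto $\V_0^\perp$. Apply the Gram--Schmidt process to
these projections in each fibre $\ell^2(z)$, keeping zero vectors where they
occur. The translates of the resulting $L$ functions form a Parseval frame
for $\mathcal W$.
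\end{proof}

\begin{remark}
We verify the last statement of Theorem~\ref{Main}. By \cite{DLS97} and a
linear change of variables, for any expansive $M$ and any lattice $\Lambda$
of full rank there is a measurable set $W$ such that both $\{M^jW\}_{j\in\Z}$
and $\{W+\lambda\}_{\lambda\in\Lambda}$ partition $\R^d$ up to null sets.
Take $\Lambda=L\Z\times\Z^{d-1}$, so that $|W|=L$. Each of the sets
\[
W_l=\{\xi\in W:\lfloor\xi_1\rfloor\equiv l\bmod L\},\qquad1\le l\le L,
\]
is a fundamental domain for $\Z^d$. Thus $\hat\psi_l=\chi_{W_l}$ defines an
orthonormal wavelet. Its space $\V_0$ consists of all functions whose
Fourier transforms vanish outside $\Omega=\bigcup_{j<0}M^jW$, and
$|\Omega|=\beta$. So the conclusion of (b) fails for this set of measure
exactly $\beta$. For integer $A$, equality holds in (c).
\end{remark}

\begin{remark}\label{Irr}
Let $h$ be the dyadic Haar wavelet, let $A=\sqrt2$, and put
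$\psi=2^{-1/2}h$. The even scales of $h$ form an orthonormal basis, and so
do the odd scales. Hence $\psi$ is a Parseval wavelet. Here $\V_0$ is the
closed span of the step functions with jumps in $\Z$ and those with jumps in
$2^{-1/2}\Z$. The set of possible jumps is $\Z\cup2^{-1/2}\Z$, which is not
periodic. Thus $\V_0$ is not invariant under any nonzero translation.
\end{remark}

\begin{remark}\label{Inf}
The number of generators must be finite. Take $d=1$ and $A=2$, and let $h$
and $\varphi$ be the Haar mother and father functions. Let $u_1,u_2,\dots$
enumerate the functions $|\xi|^{is}$ and $\operatorname{sgn}(\xi)|\xi|^{is}$,
$s\in\mathbb Q$. Each Fourier multiplier $u_l$ is unitary, commutes with
translations, and commutes with $D$ up to a phase. Hence $u_l\hat h$ is the
Fourier transform of an orthonormal wavelet. The family
$\hat\psi_l=2^{-l/2}u_l\hat h$ therefore satisfies \eqref{Pars} with
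$L=\infty$, and $\sum_l\|\psi_l\|^2=1$. If $f\perp\V_0$, then
$\int u_l\overline{\hat f}\hat\varphi=0$ for all $l$. So the integrable
function $\overline{\hat f}\hat\varphi$ has vanishing Mellin transform on
each half-line. As $\hat\varphi\ne0$ almost everywhere, $f=0$. Thus
$\V_0=L^2(\R)$, and $S$ is unitary.
\end{remark}

\section{Concluding remarks}

Several of the methods above have counterparts in other subjects. The
passage from a dimension count to finitely supported null vectors in
Section~\ref{Rel} is familiar from the theory of amenable groups
\cite{Ele03}. The fields of Section~\ref{Field}, each of which misses one
summand of $x_0+\dots+x_n$, are a linear version of the
simultaneous-message protocols in \cite{BGKL03}. Isotropic position is used
to bound the dimension of locally correctable codes in \cite{DSW14}, in the
spirit of Lemma~\ref{Diff}. The descent in Lemma~\ref{Desc} follows the
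pattern of the regularization of polynomial factors in \cite{GT09}.

We have not treated non-expansive matrices. For these even the equations
\eqref{char} can fail for an orthonormal wavelet \cite{vVV26}, and we do not
know whether Theorem~\ref{Main}(a) holds under the sole assumption
$|\det A|>1$.

\begin{thebibliography}{CCMW02}

\bibitem[BFMP09]{BFMP09} L.~W. Baggett, V.~Furst, K.~D. Merrill, and J.~A.
Packer, \emph{Generalized filters, the low-pass condition, and connections
to multiresolution analyses}, J. Funct. Anal. \textbf{257} (2009),
2760--2779.

\bibitem[BGKL03]{BGKL03} L.~Babai, A.~G\'al, P.~G. Kimmel, and S.~V. Lokam,
\emph{Communication complexity of simultaneous messages}, SIAM J. Comput.
\textbf{33} (2003), 137--166.

\bibitem[BJ97]{BJ97} O.~Bratteli and P.~E.~T. Jorgensen, \emph{Isometries,
shifts, Cuntz algebras and multiresolution wavelet analysis of scale $N$},
Integral Equations Operator Theory \textbf{28} (1997), 382--443.

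\bibitem[BMM99]{BMM99} L.~W. Baggett, H.~A. Medina, and K.~D. Merrill,
\emph{Generalized multi-resolution analyses and a construction procedure for
all wavelet sets in $\R^n$}, J. Fourier Anal. Appl. \textbf{5} (1999),
563--573.

\bibitem[Bow09]{Bow09} M.~Bownik, \emph{Intersection of dilates of
shift-invariant spaces}, Proc. Amer. Math. Soc. \textbf{137} (2009),
563--572.

\bibitem[BR05]{BR05} M.~Bownik and Z.~Rzeszotnik, \emph{On the existence of
multiresolution analysis for framelets}, Math. Ann. \textbf{332} (2005),
705--720.

\bibitem[BR20]{BR20} M.~Bownik and Z.~Rzeszotnik, \emph{Open problems in
wavelet theory}, Operator Theory, Operator Algebras and Their Interactions
with Geometry and Topology, Birkh\"auser, Cham, 2020, pp.~77--100.

\bibitem[CCMW02]{CCMW02} C.~K. Chui, W.~Czaja, M.~Maggioni, and G.~Weiss,
\emph{Characterization of general tight wavelet frames with matrix dilations
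and tightness preserving oversampling}, J. Fourier Anal. Appl. \textbf{8}
(2002), 173--200.

\bibitem[Dai22]{Dai22} X.~Dai, \emph{The answer to Baggett's problem is
affirmative}, preprint, 2022, arXiv:2210.01030.

\bibitem[DLS97]{DLS97} X.~Dai, D.~R. Larson, and D.~M. Speegle,
\emph{Wavelet sets in $\R^n$}, J. Fourier Anal. Appl. \textbf{3} (1997),
451--456.

\bibitem[DSW14]{DSW14} Z.~Dvir, S.~Saraf, and A.~Wigderson, \emph{Breaking
the quadratic barrier for 3-LCC's over the reals}, Proc. 46th ACM Symposium
on Theory of Computing, 2014, pp.~784--793.

\bibitem[Ele03]{Ele03} G.~Elek, \emph{On the analytic zero divisor
conjecture of Linnell}, Bull. London Math. Soc. \textbf{35} (2003),
236--238.

\bibitem[For02]{For02} J.~Forster, \emph{A linear lower bound on the
unbounded error probabilistic communication complexity}, J. Comput. System
Sci. \textbf{65} (2002), 612--625.

\bibitem[GT09]{GT09} B.~Green and T.~Tao, \emph{The distribution of
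polynomials over finite fields, with applications to the Gowers norms},
Contrib. Discrete Math. \textbf{4} (2009), no.~2, 1--36.

\bibitem[HLW02]{HLW02} E.~Hern\'andez, D.~Labate, and G.~Weiss, \emph{A
unified characterization of reproducing systems generated by a finite
family, II}, J. Geom. Anal. \textbf{12} (2002), 615--662.

\bibitem[KW72]{KW72} Y.~Katznelson and B.~Weiss, \emph{Commuting
measure-preserving transformations}, Israel J. Math. \textbf{12} (1972),
161--173.

\bibitem[Lan67]{Lan67} H.~J. Landau, \emph{Necessary density conditions for
sampling and interpolation of certain entire functions}, Acta Math.
\textbf{117} (1967), 37--52.

\bibitem[vVV26]{vVV26} J.~T. van Velthoven and F.~Voigtlaender,
\emph{Wavelet orthonormal bases for nonexpansive dilations}, preprint, 2026,
arXiv:2609.08746.

\end{thebibliography}

\end{document}
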